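# A short proof of the fractional Vizing-type bound for zero forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron, Hogben, Kenter, Mojallal and Schuerger proved that $Z(G\square H)\ge Z(G)Z(H)+1$ whenever $G$ and $H$ each have an edge and the zero forcing number of $H$ equals its fractional zero forcing number. We give a half-page proof from the definitions. In an independent final section, we show that the hypothesis on $H$ cannot be dropped, which disproves the main conjecture of their paper.

## 1. Introduction

Graphs are finite and simple. In *zero forcing*, some vertices are initially filled. A filled vertex with exactly one unfilled neighbor may *force* that neighbor, that is, fill it. A *zero forcing set* is an initial set from which some sequence of forces fills every vertex. The *zero forcing number* $Z(G)$ is the least size of such a set [1].

A *fort* of $H$ is a nonempty set $F\subseteq V(H)$ such that no vertex outside $F$ has exactly one neighbor in $F$ [5]. The *fractional zero forcing number* [4] is

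$$
Z^*(H)=\min\Big\{\sum_{h\in V(H)}x_h \;:\; x\ge 0,\ \ \sum_{h\in F}x_h\ge1\text{ for every fort }F\text{ of }H\Big\}.
$$

Using only minimal forts, as in [4], gives the same value.

The Cartesian product $G\square H$ has vertex set $V(G)\times V(H)$. Each *row* $V(G)\times\{h\}$ induces a copy of $G$, each *column* $\{g\}\times V(H)$ induces a copy of $H$, and there are no other edges.

**Theorem 1** (Cameron, Hogben, Kenter, Mojallal and Schuerger [4]). *If $G$ and $H$ each have an edge, then*

$$
Z(G\square H)\ge Z(G)\,Z^*(H)+1 .
$$

*In particular, if $Z^*(H)=Z(H)$, then*

$$
Z(G\square H)\ge Z(G)\,Z(H)+1. \tag{1}
$$

The second statement is the main theorem of [4]. The first appears within its proof.

### Previous work

Hogben, Lin and Shader [6, Corollary 9.23] proved (1) when both factors have an edge and have zero forcing number equal to their maximum nullity. They asked whether (1) holds for all graphs with an edge, and this is stated as a conjecture in [4]. Mojallal [8] recently answered two other questions from [4]. Lu, Ma and Ye [7] disproved the analogous conjecture for power domination.

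The only earlier proof of Theorem 1 that I know is the one in [4, Section 4]. Write $\mathcal F_G$ for the hypergraph of minimal forts of $G$, and $\tau$ and $\tau^*$ for the transversal and fractional transversal numbers. That proof combines four results:

- **(a)** The characterization $Z(G)=\tau(\mathcal F_G)$, quoted from [3].
- **(b)** A proposition that the product of two forts is a fort.
- **(c)** The inequality $\tau(\mathcal A\times\mathcal B)\ge\tau(\mathcal A)\tau^*(\mathcal B)$ for products of hypergraphs, quoted from Berge [2, Chapter 3, Theorem 15].
- **(d)** A lemma that $Z(G\square H)\ge\tau(\mathcal F_G\times\mathcal F_H)+1$. This is the longest step. It takes a minimum transversal and builds a sequence of forts by induction along the neighbors of a vertex.

### What is new

The proof in Section 2 invokes none of (a)–(d) and no other result. Its idea is to allow forcing inside a single row or column. Under this relaxed rule, one vertex of a zero forcing set is redundant, which gives the $+1$. The relaxed process also projects, over any fort of $H$, to ordinary forcing in $G$, which gives the product. No hypergraph is formed, and the forts of $G$ and of $G\square H$ never appear.

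We also show that Theorem 1 cannot be obtained by proving (1) for all graphs.

**Theorem 2.** *For every integer $t\ge1$ there is a connected graph $G$ on $26t$ vertices such that*

$$
Z(G\square K_{52})\le Z(G)\,Z(K_{52})-(t-105).
$$

Thus (1) fails for every $t\ge105$, and by an unbounded amount as $t$ grows. To my knowledge this is new. It plays no part in the proof of Theorem 1.

## 2. Proof of Theorem 1

Call rows and columns *lines*. In a *line force*, a filled vertex that has exactly one unfilled neighbor within one of its two lines fills that neighbor, regardless of the other line. Every ordinary force is a line force.

**Delete a vertex.** Let $B$ be a minimum zero forcing set of $G\square H$. Since both factors have an edge, the product has a component in which every vertex has neighbors in both of its lines. Some $u\in B$ in this component has at most one neighbor outside $B$: take the first vertex to force there, or any vertex there if the component lies in $B$. So in one of the two lines through $u$, all neighbors of $u$ belong to $B$. Delete one of these neighbors from $B$, and call the resulting set $A$. A line force by $u$ restores the deleted vertex. Hence some sequence of line forces fills the whole product starting from $A$.

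**Project.** Fix a fort $F$ of $H$ and follow this sequence. Call $g\in V(G)$ *marked* once $\{g\}\times F$ contains a filled vertex. Suppose a line force marks a new vertex $g$ by filling $(g,h)$, where $h\in F$. Just before this force, all of $\{g\}\times F$ is unfilled. If the force came from a vertex $(g,h')$ in the same column, then $h'$ would lie outside $F$ and have $h$ as its only neighbor in $F$, which is impossible. So it comes from a vertex $(g',h)$ in the same row. Every filled vertex of this row marks its first coordinate, so $g'$ is marked and $g$ is its only unmarked neighbor.

Thus the marks spread by ordinary forces in $G$. Eventually every vertex is marked, so at least $Z(G)$ vertices were marked initially. Therefore

$$
|A\cap(V(G)\times F)|\ge Z(G)\qquad\text{for every fort }F\text{ of }H. \tag{2}
$$

By (2), the weights $x_h=|A\cap(V(G)\times\{h\})|/Z(G)$ are feasible in the definition of $Z^*(H)$. Summing them gives

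$$
Z(G)\,Z^*(H)\le|A|=Z(G\square H)-1. \qquad\blacksquare
$$

### Remarks

*Credit.* The final normalization is the standard one behind (c). The fact that no force can enter an unfilled fort is the basic observation of [3, 5]. Examining the first force is also standard, as in the proof that $Z(G)$ is at least the minimum degree. The proof of (d) likewise uses the two directions at a vertex, but it does so to show that no minimum transversal can start forcing. Line forces replace that induction by the deletion of one explicit vertex.

*The additive bound.* Inequality (2) also gives the bound $Z(G\square H)\ge Z(G)+Z(H)$, which [4] derives from a further hypergraph theorem. Discard any $Z(G)-1$ elements of $A$. By (2), the projection of the rest to $H$ meets every fort. It is therefore a zero forcing set of $H$, because the unfilled vertices of a stalled process would form a fort. Hence $|A|-Z(G)+1\ge Z(H)$.

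## 3. The hypothesis cannot be dropped: proof of Theorem 2

### An auxiliary oriented graph

Define a permutation $\pi$ of $\mathbb Z_{26}$ by $\pi(i)=i+5$ for even $i$ and $\pi(i)=i+9$ for odd $i$. Let $\Gamma$ have vertex set $\mathbb Z_{26}$ and arcs $i\to i+1$ and $i\to\pi(i)$.

Put $D=\{-9,-1,1,5\}$. Ignoring directions, the neighborhood of $i$ is $i+D$ for even $i$ and $i-D$ for odd $i$. We need two properties.

- **(P1)** No two vertices of $\Gamma$ are joined in both directions. This holds because the four elements of $D$ are distinct modulo $26$.
- **(P2)** Two distinct vertices of $\Gamma$ have at most one common neighbor. Indeed, vertices with a common neighbor have the same parity, and the twelve differences of distinct elements of $D$, namely $\pm2,\pm4,\pm6,\pm8,\pm10,\pm14$, are distinct modulo $26$.

The underlying graph of $\Gamma$ is the incidence graph of the projective plane of order $3$, in Singer's difference-set form [9].

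### The graph $G$

Let $n=26t$ and $V(G)=\{1,\dots,n\}$. The *type* of a vertex is its residue modulo $26$. Two vertices $r<s$ are **nonadjacent** exactly when

$$
s\ge r+2\quad\text{and}\quad \operatorname{type}(r)\to\operatorname{type}(s)\text{ is an arc of }\Gamma .
$$

Consecutive integers are adjacent, so $G$ is connected.

**Claim 1.** $Z(G)\ge 25t-2$.

*Proof.* Consider any sequence of $q\ge1$ forces in $G$, in which $u_k$ forces $w_k$ at step $k$. It suffices to show that $q\le t+2$. The $u_k$ are distinct, and so are the $w_k$. For $k<l$, the vertex $w_l$ is still unfilled after step $k$, so $u_k$ and $w_l$ are distinct and nonadjacent. In particular, their types are neighbors in $\Gamma$.

Let $p$ be the largest index such that $U=\{u_1,\dots,u_p\}$ has a single type. Then $p\le t$, so we may assume $q\ge p+2$. Put $W=\{w_{p+2},\dots,w_q\}$. The type of each vertex of $W$ is a common neighbor of the distinct types of $u_p$ and $u_{p+1}$. By (P2), $W$ has a single type.

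All pairs between $U$ and $W$ are nonadjacent. By (P1) and the definition of $G$, one of these sets therefore lies entirely below the other in $\{1,\dots,n\}$. Within each set the elements are at least $26$ apart, so

$$
26(|U|-1)+26(|W|-1)<26t .
$$

Since $|U|+|W|=q-1$, this gives $q\le t+2$. $\square$

**Claim 2.** $Z(G\square K_{52})\le 1274t+3$.

*Proof.* Name the vertices of $K_{52}$ as $a_i$ and $b_i$ for $i\in\mathbb Z_{26}$. Subscripts, types and arguments of $\pi$ are read modulo $26$. Fill every vertex of the product except, for each $s\ge2$, the three distinct vertices

$$
(s,a_s),\qquad (s,b_{s-1}),\qquad (s,b_{\pi^{-1}(s)}).
$$

The unfilled vertices of row $a_i$ then lie in columns of type $i$. Those of row $b_i$ lie in columns of type $i+1$ or $\pi(i)$.

Column $1$ is filled. Suppose that columns $1,\dots,s$ are filled and the later columns are untouched, where $s<n$. We fill column $s+1$ as follows.

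First consider rows $a_{s+1}$ and $b_s$. Their unfilled vertices lie in columns $r>s$ of type $s+1$ or $\pi(s)$. Among these $r$, only $s+1$ is adjacent to $s$ in $G$. Since column $s$ is filled, $(s,a_{s+1})$ forces $(s+1,a_{s+1})$, and $(s,b_s)$ forces $(s+1,b_s)$.

Column $s+1$ now has exactly one unfilled vertex. The unfilled vertices of row $a_{\pi(s+1)}$ lie in columns $r>s+2$ of type $\pi(s+1)$, and no such $r$ is adjacent to $s+1$. So the filled vertex $(s+1,a_{\pi(s+1)})$ forces the last vertex of its column.

By induction, the initial set is a zero forcing set. Its size is $52n-3(n-1)=1274t+3$. $\square$

Since $Z(K_{52})=51$, the two claims give

$$
Z(G)\,Z(K_{52})-Z(G\square K_{52})\ge 51(25t-2)-(1274t+3)=t-105. \qquad\blacksquare
$$
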